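\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[left=2.8cm,right=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bN}{\mathbb N}
\newcommand{\lf}{\mathit{lf}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\dist}{dist}
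\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{A Short Proof of the Bounded Isomorphism Conjecture\\ for Graphs with Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract}
We give a short proof of Zeggel's theorem that the coarse assembly map in algebraic $K$-theory is an isomorphism for spaces of graphs with large girth and bounded geometry. The proof covers all degrees and all additive coefficient categories. A localisation sequence in the style of Waldhausen reduces the theorem to the vanishing of a Nil-term, which follows by Gaussian elimination along a greedy colouring.

\tableofcontents

\section{Introduction}

The coarse Baum--Connes conjecture compares the $K$-theory of the Roe algebra of a metric space with the locally finite $K$-homology of its Rips complexes. Its counterpart on the Farrell--Jones side is the \emph{bounded isomorphism conjecture}, where a category of bounded matrices replaces the Roe algebra. This conjecture has its origin in work of Carlsson and Pedersen \cite{CarlssonPedersen}. It holds for bounded geometry spaces of finite decomposition complexity \cite{RTY}, and for box spaces of groups that satisfy the Farrell--Jones conjecture with coefficients \cite{ZeggelBox}.

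Graphs with large girth are a natural test case, because there are expanders among them. Willett and Yu showed that for such expanders the reduced analytic assembly map is not surjective, while the maximal one is bijective \cite{WY}. Zeggel \cite{Zeggel} proved that algebraic $K$-theory behaves like the maximal version. This article gives a simpler proof of his result.

\begin{definition}
The \emph{girth} of a graph is the length of a shortest embedded cycle, or $\infty$ if there is none. A sequence $\Gamma=(\Gamma_n)_{n\in\bN}$ of finite graphs has \emph{large girth} if $\girth(\Gamma_n)\to\infty$. It has \emph{bounded geometry} if the vertex degrees are bounded independently of $n$.
\end{definition}

\begin{definition}
A \emph{space of graphs} for $\Gamma$ is the disjoint union $X=\bigsqcup_n V_n$ of the vertex sets, with a metric that restricts to the edge metric on each $V_n$ and satisfies $\dist(V_n,X\smallsetminus V_n)\to\infty$.
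\end{definition}

Metrics may take the value $\infty$, so the graphs may be at finite or at infinite distance from each other. Loops and multiple edges do not affect $X$, and we assume that graphs have none.

\subsection{Result}

\begin{theorem}[Zeggel \cite{Zeggel}]\label{thm:main}
For every additive category $\cA$ and every space of graphs $X$ with large girth and bounded geometry, the coarse assembly map
\[
\colim_{d\ge0}H_*^{\lf}\big(P_d(X);\mathbb K_\cA^{\mathrm{alg}}\big)\longrightarrow K_*\big(\cC^{\lf}(X;\cA)\big)
\]
is bijective in every degree $*\in\mathbb Z$.
\end{theorem}

The proof in \cite{Zeggel}, which is the only earlier one we know of, follows the proof of the Farrell--Jones conjecture for hyperbolic groups. It compactifies the universal covers, constructs long and thin covers from a flow space, defines a controlled transfer, and proves a vanishing theorem over the nerves of the covers. None of these constructions is needed here, and no case of the Farrell--Jones conjecture is used. The core of our proof consists of two computations with two-term complexes and one induction on the number of colours in a colouring. We quote only the general facts listed in Section~\ref{sec:facts}.

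Several of the ideas are borrowed. The reduction in Section~\ref{sec:rips} follows \cite[Section~3]{Zeggel}, with a different retraction. The localisation sequence is modelled on Waldhausen's work on generalised free products \cite{Waldhausen}, from which we take the complexes with differential $1-f$ and the approximation by finite subtrees; see also \cite{RanickiTrans}. The view of such sequences as localisations of triangular matrix rings is explained in \cite{RanickiLoc}. The two exact sequences in Lemma~\ref{lem:elimination} are adapted from the proof of the Nil--Nil theorem by Davis, Khan and Ranicki \cite[Theorem~1.1]{DKR}. Vogel \cite[Theorem~5]{Vogel} showed that Nil-terms decompose over cyclic words, which suggests that they vanish in the absence of cycles. Our contribution is to set up this algebra for sequences of graphs and to obtain the vanishing from a finite colouring.

\subsection{Outline}

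Section~\ref{sec:basics} recalls the assembly map and its formal properties, and Section~\ref{sec:rips} replaces the Rips complexes by the graphs. In Section~\ref{sec:outline} we deduce the theorem from three algebraic statements. These are proved in the last three sections.

\section{Basics}\label{sec:basics}

\subsection{$K$-Theory}\label{sec:facts}

We write $K\cE$ for the non-connective $K$-theory spectrum of an exact category $\cE$, and $D^b\cE$ for its bounded derived category. An additive category carries the split exact structure unless another one is specified. In that case $D^b$ is the homotopy category of bounded complexes. We use the following standard facts. For the first three see \cite{Quillen,Schlichting}, and also \cite{BGT}.

\begin{itemize}
\item[(K1)] $K$ preserves finite products and filtered colimits, and is invariant under idempotent completion.
\item[(K2)] If $F'\to F\to F''$ is a short exact sequence of exact functors, then $F_*=F'_*+F''_*$ on $K$-groups.
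\item[(K3)] Let $\Ch^b\cE_1\to\Ch^b\cE_2\to\Ch^b\cE_3$ be dg functors between categories of bounded complexes that descend to the derived categories. Suppose that $D^b\cE_1\to D^b\cE_2$ is fully faithful and that the second functor induces an equivalence $D^b\cE_2/D^b\cE_1\simeq D^b\cE_3$. Then $K\cE_1\to K\cE_2\to K\cE_3$ is a fibre sequence, naturally in these data.
\item[(K4)] A Karoubi filtration $\cE'\subseteq\cE$ of additive categories gives a natural fibre sequence $K\cE'\to K\cE\to K(\cE/\cE')$ \cite{CardenasPedersen}.
\item[(K5)] For objects $F,G$ of an idempotent complete exact category $\cE$, the group $\Hom_{D^b\cE}(F,G[i])$ is zero for $i<0$ and is the Yoneda group $\Ext^i(F,G)$ for $i\ge0$ \cite[Appendix~A]{Positselski}.
\end{itemize}

\subsection{The Assembly Map}

We use the model of \cite{ZeggelBox,Zeggel}, omitting $\cA$ and the superscript $\lf$ from the notation.

\begin{definition}
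Let $Y$ be a proper metric space. An object of $\cC(Y)$ is a family of objects of $\cA$, called \emph{modules}, each with a position in $Y$, such that only finitely many lie in any compact set. We write $A_y$ for the part of an object $A$ at the point $y$. A morphism is a matrix of morphisms of $\cA$ whose non-zero entries connect positions at uniformly bounded distance.

We call the second coordinate of $Y\times\bN$ the \emph{height}. The subcategory $\cO(Y)\subseteq\cC(Y\times\bN)$ has all objects. Its morphisms are those for which the $Y$-distance spanned by the non-zero entries tends to zero uniformly as the height tends to infinity. The objects of bounded height form a full subcategory $\cT(Y)\simeq\cC(Y)$. We put
\[
\cG(Y):=\cO(Y)/\cT(Y),\qquad H(Y):=\Sigma^{-1}K\cG(Y).
\]
\end{definition}

A proper Lipschitz map induces functors on these categories, which move the modules and keep the matrices. The homotopy groups of $H(Y)$ are the groups $H^{\lf}_*(Y;\mathbb K^{\mathrm{alg}}_\cA)$, and (K4) gives a natural fibre sequence
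\begin{equation}\label{eq:assembly}
H(Y)\longrightarrow K\cC(Y)\longrightarrow K\cO(Y).
\end{equation}
Replacing $\cA$ by its idempotent completion only adds direct summands to $\cC(Y)$ and $\cO(Y)$. By (K1) we may therefore assume that $\cA$ is idempotent complete.

All simplicial complexes are locally finite. Each carries its own path metric, with regular Euclidean simplices of edge length one and with infinite distance between components. The simplices of the Rips complex $P_d(X)$ are the finite subsets of $X$ of diameter at most $d$. For $X$ as in Theorem~\ref{thm:main}, moving modules to vertices shows that $\colim_d\cC(P_d(X))\simeq\cC(X)$. The coarse assembly map is the colimit of the first map in \eqref{eq:assembly} for $Y=P_d(X)$. So the theorem says that
\begin{equation}\label{eq:goal}
\colim_d K_*\cO(P_d(X))=0 .
\end{equation}

The next lemma records the usual homological properties, cf.\ \cite{Weiss} and \cite[Section~5]{BFJR}. Since control conditions vary in the literature, we include the standard proof.

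\begin{lemma}\label{lem:homology}\leavevmode
\begin{enumerate}
\item If a graph $Y$ is the union of subgraphs $Y'$ and $Y''$, then $H$ takes the square formed by $Y'\cap Y''$, $Y'$, $Y''$ and $Y$ to a homotopy pushout.
\item Maps joined by a proper Lipschitz homotopy induce the same map on $K_*\cO$.
\item If every component of $Y$ is a simplex or a star, then $K_*\cO(Y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\cG(Y)$ only the entries at large height matter. Let $Y_0\subseteq Y$ be a subgraph of a graph, or the bottom of a cylinder. Consider the objects whose modules approach $Y_0$ uniformly as the height tends to infinity. They form a Karoubi filtration of $\cG(Y)$, because the modules linked to such an object by a morphism again approach $Y_0$. This subcategory is equivalent to $\cG(Y_0)$: modules can be moved to nearest points of $Y_0$, and the metrics of $Y_0$ and $Y$ agree at distances below $1$. Hence the cofibre of $K\cG(Y_0)\to K\cG(Y)$ is the $K$-theory of the quotient $\cG(Y,Y_0)$, in which modules and entries approaching $Y_0$ are ignored.

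\emph{Ad 1.} The functor $\cG(Y',Y'\cap Y'')\to\cG(Y,Y'')$ is full, since the metrics agree at small distances. It is essentially surjective, since every object is the sum of one over $Y'$ and one over $Y''$. It is faithful, since a point of $Y'$ at distance $\varepsilon<1$ from $Y''$ is at distance $\varepsilon$ from $Y'\cap Y''$.

\emph{Ad 2.} It suffices to show that $Y\times\{0\}\subseteq Y\times[0,1]$ induces an equivalence on $K\cO$. It does so on $\cC$, so by \eqref{eq:assembly} we need only an Eilenberg swindle on $\cG(Y\times[0,1],Y\times\{0\})$. Let $\sigma_k$ move a module at $(y,u,t)$ to $(y,u-\frac{k}{t+1},t)$, discarding it if the middle coordinate becomes negative. A surviving module has $k\le t+1$, and then
\[
\Big|\frac k{t+1}-\frac k{t'+1}\Big|\le\frac{|t-t'|}{t'+1}.
\]
Thus $\sigma=\bigoplus_{k\ge0}\sigma_k$ preserves local finiteness and control, and discarding affects compositions only in entries that approach $Y\times\{0\}$. So $\sigma$ is an endofunctor of the quotient, and shifting $k$ gives $\sigma\cong\id\oplus\,\sigma$.

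\emph{Ad 3.} By the second statement we may assume that every component is a point. Then the sum of all upward shifts in height is an Eilenberg swindle on $\cO(Y)$.
\end{proof}

\section{Removing the Rips Complex}\label{sec:rips}

\begin{lemma}\label{lem:rips}
Let $d\ge1$ be an integer and let $Y$ be a graph of bounded degree with $\girth(Y)>4d$. The inclusion of $Y$ into the Rips complex $P_d(Y)$ of its vertex set is a proper Lipschitz homotopy equivalence.
\end{lemma}

\begin{proof}
Balls of radius $d$ in $Y$ are convex subtrees. So the geodesics between the vertices of a simplex $\sigma$ of $P_d(Y)$ form a tree $T_\sigma$. Its leaves are vertices of $\sigma$, so its diameter is at most $d$. For a face $\tau$ of $\sigma$ we have $T_\tau\subseteq T_\sigma$.

Define $p\colon P_d(Y)\to Y$ with $p(\sigma)\subseteq T_\sigma$ by induction over the skeleta: send the barycentre of $\sigma$ to the centre of $T_\sigma$, and extend from $\partial\sigma$ by coning along geodesics. Then $p|_Y=\id$. Geodesic coning in a finite tree preserves the Lipschitz property, and the pairs $(\sigma,T_\sigma)$ have only finitely many isomorphism types. Hence $p$ is Lipschitz.

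The vertices of $T_\sigma$ span a simplex of $P_d(Y)$ that contains $\sigma$ and $p(\sigma)$. So the straight-line homotopy from $\id$ to $p$ is defined and Lipschitz. It is proper because it moves points by a bounded amount.
\end{proof}

\begin{notation}
For a sequence $\Gamma$ of finite graphs put $\Gamma_{\ge m}=\bigsqcup_{n\ge m}\Gamma_n$ and
\[
\cC^\gg(\Gamma):=\colim_m\cC(\Gamma_{\ge m}),
\]
where the transition functors forget the part over $\Gamma_m$. Define $\cO^\gg(\Gamma)$ and $H^\gg(\Gamma)$ in the same way. By (K1), the sequence \eqref{eq:assembly} and statements 1 and 3 of Lemma~\ref{lem:homology} pass to these colimits.
\end{notation}

\begin{proposition}\label{prop:reduction}
Let $X$ be a space of graphs for a sequence $\Gamma$ with large girth and bounded geometry. If $K_*\cO^\gg(\Gamma)=0$, then \eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
Let $x\in K_*\cO(P_d(X))$ with $d\ge1$ an integer, and put $X_{<m}=\bigsqcup_{n<m}V_n$. For all large $m$ we have $P_d(X)=P_d(X_{<m})\sqcup P_d(\Gamma_{\ge m})$, and Lemma~\ref{lem:rips} applies to $\Gamma_{\ge m}$. Therefore
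\[
K_*\cO(P_d(X))\cong K_*\cO(P_d(X_{<m}))\oplus K_*\cO(\Gamma_{\ge m}).
\]
The second components of $x$ are compatible as $m$ grows, so by hypothesis one of them is zero. For this $m$ the class $x$ comes from $P_d(X_{<m})$. If $d'$ is large, then $P_{d'}(X_{<m})$ is a disjoint union of simplices. By Lemma~\ref{lem:homology}, $x$ maps to zero in $K_*\cO(P_{d'}(X))$.
\end{proof}

\section{Proof Outline}\label{sec:outline}

Fix a sequence $\Gamma$ with large girth and bounded geometry. We will show that the target of the assembly map satisfies the same excision property as its source.

\begin{theorem}\label{thm:MV}
If $\Gamma=\Gamma'\cup\Gamma''$ for two sequences of subgraphs, then
\[
\begin{tikzcd}
K\cC^\gg(\Gamma'\cap\Gamma'')\arrow[r]\arrow[d]&K\cC^\gg(\Gamma')\arrow[d]\\
K\cC^\gg(\Gamma'')\arrow[r]&K\cC^\gg(\Gamma)
\end{tikzcd}
\]
is a homotopy pushout.
\end{theorem}

Recall that each subgraph carries its own path metric. So this is not an instance of coarse excision.

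\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:MV}]
Subdivide every edge of $\Gamma$ into three. This only rescales the metric, so it changes neither the hypotheses nor $\cO^\gg(\Gamma)$. Let $\Gamma'$ consist of the stars around the old vertices, and let $\Gamma''$ consist of the middle edges. By Lemma~\ref{lem:homology}, $K\cO^\gg$ vanishes on $\Gamma'$, $\Gamma''$ and $\Gamma'\cap\Gamma''$. Both $H^\gg$ and $K\cC^\gg$ take this decomposition to a homotopy pushout, so $K\cO^\gg$ does too, by \eqref{eq:assembly}. Hence $K_*\cO^\gg(\Gamma)=0$, and Proposition~\ref{prop:reduction} applies.
\end{proof}

\begin{notation}
From now on sets, graphs, quivers, objects and morphisms are sequences indexed by $n$, and we suppress the index. They need only be defined for almost all $n$, and are identified if they agree for almost all $n$. Sets, graphs and quivers are finite for each $n$. \emph{All bounds are independent of $n$.} A group such as $\prod_z\Hom(A_z,B_z)$ is understood as the product over all $n$ modulo the direct sum. This operation is exact.
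\end{notation}

For a set $Z$, let $\cB(Z)$ be the category of objects over $Z$ with diagonal morphisms $(A_z\to B_z)_{z\in Z}$. Let $V$, $E$ and $\vec E$ be the sets of vertices, edges and oriented edges of $\Gamma$. We regard the set $V\sqcup E$ of \emph{cells} as a subset of $\Gamma$, representing an edge by its midpoint. An oriented edge $h$ runs from $h^-$ to $h^+$. Its reverse is $\bar h$ and its underlying edge is $|h|$.

\begin{definition}
The additive subcategory $\cD(\Gamma)\subseteq\cC^\gg(\Gamma)$ consists of the objects over $V\sqcup E$ and of the morphisms whose component $A_c\to B_{c'}$ vanishes unless $c'=c$, or $c$ is an edge with endpoint $c'$.
\end{definition}

\begin{definition}
Let $Q$ be a quiver with vertex set $Q_0$; loops and multiple arrows are allowed. A \emph{representation} is an object $F$ over $Q_0$ with a morphism $F_a\colon F_q\to F_{q'}$ for each arrow $a\colon q\to q'$. Morphisms of representations are diagonal morphisms that commute with the arrows.

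Let $\Nil_N(Q)$ be the category of representations on which every directed path of length $N$ acts as zero, and put $\Nil(Q)=\bigcup_N\Nil_N(Q)$. These are idempotent complete exact categories, a sequence being exact if it is split exact at every vertex. The forgetful functor $U\colon\Nil(Q)\to\cB(Q_0)$ has a section, which lets all arrows act as zero.
\end{definition}

\begin{definition}
The \emph{non-backtracking quiver} $Q_\Gamma$ has vertex set $\vec E$. It has one arrow $h\to k$ whenever $k^-=h^+$ and $k\ne\bar h$.

For $F\in\Nil(Q_\Gamma)$, let $f$ be the matrix formed by the maps $F_h\to F_k$. Let $F^E$ and $F^V$ be the objects obtained by placing each $F_h$ at $|h|$ and at $h^-$, respectively. Define a complex in degrees $1$ and $0$ by
\[
\Phi(F):=\big(F^E\xrightarrow{\ 1-f\ }F^V\big).
\]
\end{definition}

The entries of $1$ go from $|h|$ to $h^-$, and those of $f$ go from $|h|$ to $h^+$. So $\Phi(F)$ is a complex over $\cD(\Gamma)$. Over $\cC^\gg(\Gamma)$ it is contractible, because $1-f$ has the bounded inverse $1+f+\dots+f^{N-1}$.

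Taking total complexes extends $\Phi$ to bounded complexes. It sends short exact sequences to degreewise split ones, and hence acyclic complexes to contractible ones. We obtain functors
\[
D^b\Nil(Q_\Gamma)\xrightarrow{\ \Phi\ }D^b\cD(\Gamma)\longrightarrow D^b\cC^\gg(\Gamma)
\]
with zero composite. Three statements remain to be shown.

\begin{enumerate}
\item The functor $\Phi$ is fully faithful. (See Proposition~\ref{prop:kernel}.)
\item The Verdier quotient by its image is $D^b\cC^\gg(\Gamma)$. (See Proposition~\ref{prop:quotient}.)
\item The section $\cB(\vec E)\to\Nil(Q_\Gamma)$ induces an equivalence in $K$-theory. (See Proposition~\ref{prop:nil}.)
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:MV}, given Steps 1--3]
Consider the diagram
\[
\begin{tikzcd}
K\cB(\vec E)\arrow[d,"\simeq"]&K\cB(V\sqcup E)\arrow[d,"\simeq"]\\
K\Nil(Q_\Gamma)\arrow[r,"\Phi"]&K\cD(\Gamma)\arrow[r]&K\cC^\gg(\Gamma).
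\end{tikzcd}
\]
The row is a fibre sequence by Steps 1 and 2 and (K3). The left vertical map is an equivalence by Step 3. The inclusion $\cB(V\sqcup E)\subseteq\cD(\Gamma)$ has a retraction, which keeps the diagonal components. This retraction is inverse to the inclusion on $K$-groups, by (K2) for the natural exact sequence $A|_V\to A\to A|_E$ in $\cD(\Gamma)$.

Sequences of subgraphs inherit large girth and bounded geometry. All functors in the diagram commute with inclusions of subgraphs, since these inclusions change neither the modules nor the matrices. Now $K\cB$ turns finite disjoint unions into direct sums, so both upper terms take the decomposition $\Gamma=\Gamma'\cup\Gamma''$ to a homotopy pushout. The same then holds for the first two terms of the row, and hence for the third.
\end{proof}

In the remaining sections we abbreviate $\cD=\cD(\Gamma)$ and $\cC=\cC^\gg(\Gamma)$.

\section{The Kernel (Step 1)}

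\begin{proposition}\label{prop:kernel}
The functor $\Phi\colon D^b\Nil(Q_\Gamma)\to D^b\cD$ is fully faithful.
\end{proposition}

\begin{proof}
By the five lemma, it suffices to compare morphisms $F\to G[i]$ for $F,G\in\Nil(Q_\Gamma)$ and $i\in\mathbb Z$. Let $f,g$ be the matrices of $F,G$, and choose $N$ with $F,G\in\Nil_N(Q_\Gamma)$. Let $L_0,\dots,L_3$ be the groups of matrices $(F_h\to G_k)_{h,k}$ supported on the following four disjoint sets of pairs:
\[
L_0:\ k=h,\qquad L_1:\ k=\bar h,\qquad L_2:\ k^-=h^-,\ k\ne h,\qquad L_3:\ k^-=h^+,\ k\ne\bar h.
\]

\emph{Morphisms in the source.} Consider the two-term complex
\[
R=\big(L_0\to L_3\big),\qquad \xi\mapsto\xi f-g\xi .
\]
Its kernel is $\Hom(F,G)$. Every extension of $F$ by $G$ has the form $G\oplus F$ with matrix $\left(\begin{smallmatrix}g&\gamma\\0&f\end{smallmatrix}\right)$ for some $\gamma\in L_3$. Every $\gamma$ gives a nilpotent representation, and a change of splitting changes $\gamma$ by a boundary. So the cokernel of $R$ is $\Ext^1(F,G)$.

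In particular, $\Ext^1(F,-)$ takes admissible epimorphisms to surjections. Hence the Yoneda product of any two classes of degree one is zero, and $\Ext^i$ vanishes for $i\ge2$. By (K5), the morphisms $F\to G[i]$ are given by $H^i(R)$ for all $i$.

\emph{Morphisms in the target.} There are no non-zero morphisms $F^V\to G^E$ in $\cD$. So the Hom complex $R'$ from $\Phi(F)$ to $\Phi(G)$ also has two terms. In degree $0$ it consists of the pairs $\alpha\colon F^E\to G^E$, $\beta\colon F^V\to G^V$, and in degree $1$ of the morphisms $F^E\to G^V$. By the definition of $\cD$ it is
\begin{align*}
(L_0\oplus L_1)\oplus(L_0\oplus L_2)&\longrightarrow L_0\oplus L_1\oplus L_2\oplus L_3,\\
(\alpha,\beta)&\longmapsto(1-g)\alpha-\beta(1-f).
\end{align*}
It contains $R$, as the pairs $(\xi,\xi)$ together with the summand $L_3$. On $H^0$ this inclusion induces the map given by $\Phi$. The same holds on $H^1$ up to sign, because $\Phi$ sends the extension above to $\Phi(G)\oplus\Phi(F)$ with off-diagonal differential $-\gamma$. It remains to show that $R'/R$ is acyclic.

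\emph{Comparison.} Put $L=L_0\oplus L_1\oplus L_2$. This is the term of $R'/R$ in degree $1$. A class in degree $0$ has a unique representative $(\alpha,\beta)$ with $\alpha\in L_1$, so $u=\alpha-\beta$ identifies the term in degree $0$ with $L$ as well. The differential becomes $1+\nu$, where $\nu(u)$ is the $L$-component of $\beta f-g\alpha$.

Each entry of $\nu(u)$ is a signed sum of entries of $u$, each composed with one arrow of $F$ or of $G$. Thus every term in an entry of $\nu^{2N}(u)$ contains a path of length at least $N$ acting on $F$ or on $G$. Hence $\nu^{2N}=0$, and $1+\nu$ is invertible.
\end{proof}

\section{The Quotient (Step 2)}

Let $\cV$ be the Verdier quotient of $D^b\cD$ by the essential image of $\Phi$. We write $[-,-]_\cD$ and $[-,-]_\cC$ for homotopy classes of chain maps.

\begin{proposition}\label{prop:quotient}
The functor $\cV\to D^b\cC$ is an equivalence.
\end{proposition}

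\begin{proof}
Let $B$ be an object over $V$. For a vertex $x$ and $r\in\bN$, let $T_r(x)$ be the subgraph induced on the vertices within distance $r$ of $x$. For fixed $r$ and almost all $n$, all these subgraphs are trees, by large girth. Orient their edges away from $x$ and form the complex
\[
B^r:=\bigoplus_{x\in V}B_x\otimes C_*(T_r(x))
\]
over $\cD$. Here $C_*$ denotes cellular chains, and the copy of $B_x$ belonging to a cell is placed at that cell.

We have degreewise split inclusions $B=B^0\subseteq B^1\subseteq\cdots$. The new cells of $T_r(x)$ come in pairs, each consisting of a vertex at distance $r$ and the edge leading from it towards $x$. So $B^r/B^{r-1}$ is the image under $\Phi$ of a representation with zero arrows. Hence $\iota_r\colon B\to B^r$ is invertible in $\cV$. Its inverse in $D^b\cC$ is the augmentation $B^r\to B$.

\emph{Claim.} For every bounded complex $W$ over $\cD$, the augmentations induce a bijection
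\begin{equation}\label{eq:claim}
\colim_r\,[W,B^r]_\cD\longrightarrow[W,B]_\cC .
\end{equation}

By the five lemma we may assume that $W$ is a shift of a single object $A$. Write $\bar c$ for the closure of a cell $c$. The definition of $\cD$ gives
\[
\Hom_\cD(A,B^r)=\prod_{c,\,x}\Hom(A_c,B_x)\otimes C_*\big(\bar c\cap T_r(x)\big).
\]
As $T_r(x)$ is an induced subgraph, each intersection is empty, a point or a closed edge. So the homology is concentrated in degree zero. There the augmentation identifies it with the group of matrices $A\to B$ whose $(c,x)$-component vanishes unless $\bar c$ meets $T_r(x)$. The union of these groups over $r$ is $\Hom_\cC(A,B)$. This proves the claim.

The bijection \eqref{eq:claim} factors as
\[
\colim_r\,[W,B^r]_\cD\xrightarrow{\ \psi\,\mapsto\,\iota_r^{-1}\psi\ }\Hom_\cV(W,B)\longrightarrow[W,B]_\cC .
\]
We show that the first map is surjective. A morphism in $\cV$ is a fraction $\varphi s^{-1}$, where $\varphi\colon W'\to B$ and $s\colon W'\to W$, and $s$ has its cone in the image of $\Phi$. Then $s$ is a homotopy equivalence over $\cC$. By the claim for $W$ and $W'$, there are $r$ and $\psi\colon W\to B^r$ with $\psi s=\iota_r\varphi$ in $D^b\cD$. So $\varphi s^{-1}=\iota_r^{-1}\psi$. It follows that $\Hom_\cV(W,B)\to[W,B]_\cC$ is bijective.

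After orienting the edges, any object over $E$ can be written as $F^E$ for a representation $F$ with zero arrows. It is then isomorphic in $\cV$ to $F^V$. So the objects over $V$ generate $\cV$ as a triangulated category, and $\cV\to D^b\cC$ is fully faithful by the five lemma. Its essential image is a triangulated subcategory. This subcategory contains every object of $\cC$, because modules can be moved to nearest vertices. So it is all of $D^b\cC$.
\end{proof}

\section{Trivial Nil-Term (Step 3)}

The following lemma is a form of Gaussian elimination. We remove the vertices of one colour and replace the paths through them by new arrows. On the matrix $1-f$ this amounts to taking a Schur complement.

\begin{lemma}\label{lem:elimination}
Let $Q$ be a quiver whose vertices are coloured with $\ell$ colours, where $\ell$ is independent of $n$. Let $\cE(Q)\subseteq\Nil(Q)$ be the exact category of those representations on which every path of positive length with equally coloured endpoints acts as zero. If $x\in K_*\cE(Q)$ satisfies $U_*x=0$, then $x$ maps to zero in $K_*\Nil(Q)$.
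\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=0$ the quiver is empty. Let $\ell\ge1$. Deleting the arrows with equally coloured endpoints does not change $\cE(Q)$, and the inclusion into $\Nil(Q)$ factors through the Nil-category of the smaller quiver. So we may assume that there are no such arrows.

Let $I$ be the set of vertices of the last colour, and let $J$ be its complement. There are no arrows within $I$. Let $Q'$ be the quiver with vertex set $J$ whose arrows are the arrows $j\to j'$ of $Q$ and the paths $j\to i\to j'$ with $i\in I$. It is coloured with $\ell-1$ colours, and restriction to $J$ defines an exact functor $\rho\colon\cE(Q)\to\cE(Q')$.

In the other direction, define an exact functor $\lambda\colon\Nil(Q')\to\Nil(Q)$ by
\[
(\lambda G)_j=G_j\quad(j\in J),\qquad(\lambda G)_i=\bigoplus_{a\colon j\to i}G_j\quad(i\in I).
\]
Arrows within $J$ act as in $G$. An arrow $a\colon j\to i$ acts as the inclusion of the summand indexed by $a$. An arrow $b\colon i\to j'$ acts on that summand as $G_{ba}$. If $G\in\Nil_N(Q')$, then $\lambda G\in\Nil_{2N+2}(Q)$.

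For $F\in\cE(Q)$, let $\widetilde F$ be obtained from $\lambda\rho F$ by adding the summand $F_i$ at each $i\in I$. An arrow $b\colon i\to j'$ acts on this new summand as $F_b$. There are natural exact sequences
\begin{gather*}
0\longrightarrow\lambda\rho F\longrightarrow\widetilde F\longrightarrow F|_I\longrightarrow0,\\
0\longrightarrow(\lambda\rho F)|_I\longrightarrow\widetilde F\longrightarrow F\longrightarrow0,
\end{gather*}
where $|_I$ denotes the part over $I$, with zero arrows. The first holds by construction, and shows that $\widetilde F$ is nilpotent. For the second, put $e_i=(F_a)_a\colon(\lambda\rho F)_i\to F_i$. The map $\widetilde F\to F$ is the identity over $J$ and is $(e_i,1)$ at $i\in I$. It commutes with all arrows, and its kernel at $i$ is $(\lambda\rho F)_i$, embedded by $(1,-e_i)$.

The functors $F\mapsto F|_I$ and $F\mapsto(\lambda\rho F)|_I$ factor through $U$, so they send $x$ to zero. By (K2), the image of $x$ in $K_*\Nil(Q)$ is therefore obtained by applying $\lambda_*$ to the image of $\rho_*x$ in $K_*\Nil(Q')$. Since $U\rho$ also factors through $U$, we have $U_*\rho_*x=0$. So the latter image vanishes by induction.
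\end{proof}

\begin{proposition}\label{prop:nil}
The section $\cB(\vec E)\to\Nil(Q_\Gamma)$ induces an equivalence in $K$-theory.
\end{proposition}

\begin{proof}
It suffices to show that its left inverse $U$ is injective on $K$-groups. By (K1), a class in the kernel of $U_*$ comes from $K_*\Nil_N(Q_\Gamma)$ for some $N$.

Call two oriented edges \emph{neighbours} if $Q_\Gamma$ contains a path of positive length at most $N$ from one to the other. A closed path in $Q_\Gamma$ is a closed walk in $\Gamma$ without backtracking, so its length is at least the girth. Hence, for almost all $n$, no oriented edge is its own neighbour. If $\Delta\ge1$ bounds the degrees in $\Gamma$, then each oriented edge has at most $2N\Delta^N$ neighbours. A greedy colouring with $2N\Delta^N+1$ colours therefore gives different colours to neighbours.

For this colouring $\Nil_N(Q_\Gamma)\subseteq\cE(Q_\Gamma)$, and Lemma~\ref{lem:elimination} shows that the class is zero.
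\end{proof}

This completes the three steps, and with them the proofs of Theorems~\ref{thm:MV} and~\ref{thm:main}.

\end{document}
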